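\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cH{{\cal H}}
\def\cN{{\cal N}}
\def\cO{{\cal O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\title{{\bf On the maximal number of compatible quadratic Poisson brackets related to elliptic curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We study linear spaces of quadratic Poisson brackets whose generic element is an elliptic bracket $q_{n,k}(\tau)$. For each value of $r=n/\gcd(n,k+1)\ge2$ and all but finitely many $(n,k)$ we describe all such spaces of dimension larger than ten. They exist only if $n$ divides $(k+1)^2$, and the elliptic curve is constant on them. In this case we find the maximal dimension exactly.
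\end{abstract}

\tableofcontents

\section{Introduction}

Several Poisson brackets on a vector space are called compatible if all their linear combinations satisfy the Jacobi identity. Many quadratic examples involve the elliptic brackets $q_{n,k}(\tau)$ of Feigin and Odesskii \cite{FO}. These are brackets in $n$ variables, depending on a curve $E=\C/(\Z+\Z\tau)$ and on an integer $1\le k<n$ coprime to $n$. We use their definition by vector bundles (see the Appendix). By a {\it space of type $(n,k)$} we mean a linear space of quadratic brackets on $\C^n$ whose generic element is linearly equivalent to a nonzero multiple of some $q_{n,k}(\tau)$.

Odesskii and Wolf \cite{OW} found a nine-dimensional space of type $(n,1)$ for every $n\ge3$. They asked how many compatible brackets there can be, and what happens for other $k$. This leads to two problems:
\begin{enumerate}
\item Find the largest dimension of a space of type $(n,k)$.
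\item Describe the spaces of large dimension.
\end{enumerate}

Hua and Polishchuk \cite{HP1} obtained the nine brackets from anticanonical curves on Hirzebruch surfaces. They also found ten-dimensional spaces for two series of pairs $(n,k)$ built from Fibonacci numbers. Polishchuk and Rains \cite{PR} constructed five-dimensional spaces for all $k<n-1$. Upper bounds are due to Markarian and Polishchuk. For $k=1$, $n\ge4$ the maximum is nine, except that it is ten for $n=6$ \cite{MP1}. For the type $(5,2)$ it is six \cite{MP2}.

In this paper we treat the pairs with large $\gcd(n,k+1)$. Set
$$r=\frac{n}{\gcd(n,k+1)},\qquad d=\frac{n}{r^2}.$$
The bracket is zero for $r=1$, so we assume $r\ge2$. The number $d$ is an integer if and only if $n$ divides $(k+1)^2$. In that case there is a space $W(\cN)$ of type $(n,k)$ and dimension $1+\dim\cN$, with constant $\tau$, for every linear space $\cN$ of $d\times d$ matrices with zero squares. For $r=2$ the squares need only be scalar. Our main result is that there are no other large spaces.

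\medskip
{\bf Theorem.} {\it Let $r\ge2$, $d\ge13r^8$, and let $W$ be a space of type $(n,k)$. Then either $d$ is an integer and $W$ is one of the spaces $W(\cN)$, or
$$\dim W\le9\ \mbox{ for odd } r,\qquad \dim W\le10\ \mbox{ for even } r.$$
In particular, these bounds hold if $n$ does not divide $(k+1)^2$, and they hold if the elliptic curve varies in $W$. If $n$ divides $(k+1)^2$, then the largest value of $\dim W$ is $\lfloor d^2/4\rfloor+1$ for $r\ge3$ and $\lfloor d^2/4\rfloor+2$ for $r=2$.}
\medskip

For each $r$ the assumption on $d$ leaves out finitely many pairs $(n,k)$. We have not been able to remove it.

The paper is organized as follows. In section \ref{construction} we construct the spaces $W(\cN)$. In section \ref{functional} we attach to each element of $W$ a solution of a functional equation, and we determine the form of the solutions. As in \cite{MP1}, the information comes from loci where the bracket degenerates. The Theorem is proved in section \ref{dimension}. The Conclusion lists the remaining questions, and the Appendix contains the standard facts (A1)--(A4) used in the proofs.

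\section{Construction of compatible quadratic Poisson brackets}\label{construction}

\subsection{Notations}

The bracket $q_{n,k}(\tau)$ lives on $V=\Hom(A,B)=H^0(E,\cH)$. Here $A,B$ are stable bundles of rank $r$, and $\cH=A^*\otimes B$ is semistable of slope $d$. Explicitly, $V$ consists of the entire functions with values in $H={\rm Mat}_r$ such that
\begin{equation}\label{per}
L(u+1)=J_1L(u),\qquad L(u+\tau)=e^{-2\pi idu}J_2L(u),
\end{equation}
where $J_1,J_2$ are unitary operators on $H$ independent of $\tau$. The algebra $\End\cH$ is their commutant. Points of $E$ are lifted to $\C$ when necessary. We identify $\cH_p^*$ with $\Hom(B_p,A_p)$ by the trace, and we write $V(-D)=H^0(\cH(-D))$.

For $z\in\End A_p$ let $\hat z$ be the unique traceless meromorphic endomorphism of $A$ which has only a simple pole at $p$, with residue the traceless part of $z$. The same notation is used for $B$. For $m\in\cH_p$ and $\xi\in\cH_p^*$ define a meromorphic endomorphism of $\cH$ by
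$$K_p(m,\xi)L=\widehat{m\xi}\,L-L\,\widehat{\xi m}.$$
Define $R(p,q)\in\End(\cH_p\otimes\cH_q)$ by either of the formulas
$$(\xi\otimes1)R(p,q)(m\otimes x)=K_p(m,\xi)(q)\,x,\qquad
(1\otimes\eta)R(p,q)(x\otimes m)=-K_q(m,\eta)(p)\,x.$$
They agree by the residue theorem. We regard a quadratic bracket as a quadratic map $V\to\Lambda^2V$. Then $q_{n,k}(\tau)$ is
\begin{equation}\label{pi}
\pi(L)(p,q)=R(p,q)(L(p)\otimes L(q)).
\end{equation}
Near the diagonal $R(p,q)=S/(q-p)+O(1)$, where
$$(\xi\otimes1)S(m\otimes x)=m\xi x-x\xi m.$$
The operator $S$ vanishes on symmetric tensors. On $\Lambda^2H$ it is twice an involution, whose eigenspaces are ${\rm Sym}^2B_p\otimes\Lambda^2A_p^*$ and $\Lambda^2B_p\otimes{\rm Sym}^2A_p^*$. In particular, $\im S=\Lambda^2H$, and $S(m\otimes x)=0$ exactly when $m$ and $x$ are linearly dependent.

\subsection{Construction in the case $r\ge3$}

Let $d\ge3$ be an integer. Then $B\cong A\otimes M$ for a line bundle $M$ of degree $d$, and there are $r^2$ choices of $M$. Fix one of them. The basis $\sigma_\alpha$ of (A3) gives a decomposition $V=\bigoplus_\alpha V_\alpha$. The summand $V_0=H^0(M)$ consists of scalar matrices and has dimension $d$. The sum $V'$ of the other summands consists of traceless matrices. For $L=f+T$ with $f\in V_0$, $T\in V'$, and for traceless $\xi$, we have
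\begin{equation}\label{split}
\begin{aligned}
K_p(L(p),1)L&=[\widehat{T(p)},T],\\
K_p(L(p),\xi)L&=f(p)[\hat\xi,T]+\widehat{[T(p),\xi]}\,f+K_p(T(p),\xi)T.
\end{aligned}
\end{equation}
Hence $\pi=\pi_++\pi_0+\pi_-$, where
$$\pi_+:V_0\otimes V'\to\Lambda^2V',\qquad \pi_0:{\rm Sym}^2V'\to\Lambda^2V',\qquad \pi_-:{\rm Sym}^2V'\to V_0\wedge V'.$$
For $G_\pm\in\End V_0$ and $\lambda\in\C$ set
$$\pi[G_+,\lambda,G_-]=\pi_+G_++\lambda\pi_0+G_-\pi_-,\qquad \pi_N=\pi[-N,0,N],$$
where $G_\pm$ act on the factor $V_0$. We need three properties.

(i) If $\sigma_\gamma,\sigma_\delta$ do not commute and $f\ne0$, then the component $V_{\gamma+\delta}\to V_\gamma\wedge V_\delta$ of $\pi_+(f\otimes\cdot)$ is nonzero. Indeed, take $f(p)\ne0$, $T(p)=0$ and $\xi=\sigma_\gamma^{-1}$ in (\ref{split}).

(ii) If $G\pi_-=0$, then $G=0$. Indeed, for traceless $m,\xi$ and $T\in V'(-p)$ the scalar part of $K_p(m,\xi)T$ is $\frac1r\tr(\widehat{[m,\xi]}\,T)$. These sections span $V_0$ by (A1) and (A3).

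(iii) $\pi_0\ne0$ for $r\ge3$, as $K_p(\sigma_\alpha,\sigma_\alpha)T$ with $2\alpha\ne0$ shows. For $r=2$ we have $\pi_0=0$, because an anticommutator of traceless $2\times2$ matrices is scalar.

\medskip
{\bf Proposition 1.} Let $\cN\subset\End V_0$ be a linear space such that $N^2=0$ for all $N\in\cN$. Then $W(\cN)=\C\pi+\{\pi_N;\ N\in\cN\}$ is a space of type $(n,k)$ and of dimension $1+\dim\cN$. The largest possible dimension of $\cN$ is $\lfloor d^2/4\rfloor$.

{\bf Proof.} An operator $G\in GL(V_0)$, extended by the identity on $V'$, takes $\pi$ to $\pi[G^{-1},1,G]$. For $G=1+N$ this is $\pi+\pi_N$. The formula for the dimension follows from (i) and (ii).

The last statement is a case of a theorem of Gerstenhaber \cite{G}; here is a short proof. The value is attained by $\Hom(V_0/U,U)$ with $\dim U=\lfloor d/2\rfloor$. The spaces $\cN$ of a given dimension form a projective variety, so for the upper bound we may assume that $\cN$ is stable under the diagonal torus. Then $\cN$ is spanned by matrix units $E_{ij}$ with $i\ne j$. It cannot contain both $E_{ij}$ and $E_{jl}$, since $(E_{ij}+E_{jl})^2\ne0$. Thus the sets of row and column indices are disjoint. $\square$

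\subsection{Construction in the case $r=2$}

{\bf Proposition 1$'$.} For $r=2$ the first statement of Proposition 1 holds whenever $N^2$ is scalar for all $N\in\cN$. The largest possible dimension of such $\cN$ is $\lfloor d^2/4\rfloor+1$.

{\bf Proof.} Let $1-N^2=\lambda^2\ne0$ and $G=(1+N)/\lambda$. Since $\pi_0=0$, we have $\pi+\pi_N=\lambda\pi[G^{-1},1,G]$. A torus-stable $\cN$ has a diagonal part of dimension at most one, and its matrix units are counted as before. The bound is attained by adding to $\Hom(V_0/U,U)$ an involution equal to $1$ on $U$ and to $-1$ on $V_0/U$. $\square$

\medskip
{\bf Remark 1.} The bracket $\pi$ is known to be at most linear in the scalar part of $L$. This is used in \cite{OS,CLOZ} to obtain compatible {\it linear} brackets by a shift of the argument.

{\bf Remark 2.} The functions $\det L(u)$ are Casimir elements of $\pi$, and the symplectic leaves with $\det L\not\equiv0$ are described in \cite{HP2}. The substitution $f\mapsto G^{-1}f$ transfers these results to $\pi+\pi_N$.

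\section{A functional equation}\label{functional}

From now on $d\ge13r^8$ is rational and $W$ is a space of type $(n,k)$.

\subsection{General constructions}

By Sard's theorem, near a general point of $W$ we can choose $\tau(w)$, a factor $\lambda(w)$ and an isomorphism $\iota_w$ of $\C^n$ with the space (\ref{per}), all holomorphic in $w$, so that $\iota_w$ takes $w$ to $\lambda(w)$ times the bracket (\ref{pi}). Take any point of this neighbourhood as a base point. After a rescaling we identify it with $\pi$, and $\C^n$ with $V$.

Fix $s\in W$. Let $\dot\tau$ and $XL$ be the derivatives of $\tau(w)$ and of the function $\iota_wL$ in the direction $s$, and put $X_pL=(XL)(p)$. Then $(XL)(u+1)=J_1(XL)(u)$ and
\begin{equation}\label{perX}
(XL)(u+\tau)+\dot\tau L'(u+\tau)=e^{-2\pi idu}J_2(XL)(u).
\end{equation}
So for $p\in E$ the map $X_p:V(-p)\to\cH_p$ is defined up to adding a multiple of $L\mapsto L'(p)$, and modulo this ambiguity it is algebraic in $p$. Its restriction
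$$\nu_p=\nu_p(s):V(-2p)\to\cH_p$$
is well defined. By the rank of $\nu$ we mean the rank at a generic point $p$.

For linear maps $\mu:V(-p)\to\cH_p$ and $\mu':V(-q)\to\cH_q$ with $p\ne q$, and for $L\in V(-p-q)$, set
\begin{align*}
\Phi(\mu,\mu')(L)={}&(\mu\otimes\mu')\pi(L)-(\mu\otimes1)\big[R(\cdot,q)(L\otimes\mu'L)\big]\\
&-(1\otimes\mu')\big[R(p,\cdot)(\mu L\otimes L)\big]+R(p,q)(\mu L\otimes\mu'L).
\end{align*}
This expression changes sign when the two factors are exchanged. It vanishes if $\mu L=L'(p)$.

\medskip
{\bf Proposition 2.} We have
\begin{align}
s(L)(p,\cdot)&=R(p,\cdot)(X_pL\otimes L)-(X_p\otimes1)\pi(L),& L&\in V(-p),\label{one}\\
\Phi(X_p,X_q)(L)&=0,& L&\in V(-p-q).\label{two}
\end{align}

{\bf Proof.} Let ${\rm ev}_p(t)L=(\iota_{\pi+ts}L)(p)$. Include $L$ in a holomorphic family $L_t\in\ker{\rm ev}_p(t)$, so that $\dot L(p)=-X_pL$. By (\ref{pi}), ${\rm ev}_p(t)\otimes1$ annihilates $(\pi+ts)(L_t)$. The derivative at $t=0$ is (\ref{one}).

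If also $L(q)=0$, we can arrange $L_t\in V(-q)$ by (A1). Then ${\rm ev}_p(t)\otimes{\rm ev}_q(0)$ annihilates both $(\pi+ts)(L_t)$ and $\pi(L_t)$, and hence $s(L_t)$. Using (\ref{one}) at the point $q$ we get
$$({\rm ev}_p(t)\otimes1)\big[R(\cdot,q)(L_t\otimes X_qL_t)-(1\otimes X_q)\pi(L_t)\big]=0.$$
The derivative of the left side at $t=0$ is $-\Phi(X_p,X_q)(L)$. $\square$

\medskip
{\bf Lemma 1.} Suppose that $X_p$ vanishes on $V(-jp)$ for all $p$ and some $j<d$. Then $\dot\tau=0$ and $X\in\End\cH$. In particular, $\nu=0$.

{\bf Proof.} We start with a remark. Let $F$ be an entire $\End H$-valued function such that
$$F(u+1)=J_1F(u)J_1^{-1},\qquad F(u+\tau)=J_2F(u)J_2^{-1}+C,\qquad C\in\End\cH.$$
Then $\tr(C^*F)$ has an elliptic derivative and period 1, so it is constant. Hence $C=0$, and $F$ is bounded, so $F\in\End\cH$.

By (A1), $X=\sum_{l\le e}c_l(u)\partial^l$ is a differential operator with entire coefficients. With $h=-2\pi id$, formula (\ref{perX}) reads
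$$\sum c_l(u+\tau)J_2(\partial+h)^l+\dot\tau J_2(\partial+h)=J_2\sum c_l(u)\partial^l.$$
Suppose that $e\ge2$ and $c_e\ne0$. The remark, applied to $c_e$ and then to $c_{e-1}$, gives $ehc_e+\delta_{e,2}\dot\tau=0$. So $e=2$ and $c_2$ is a nonzero number. Then (\ref{two}) becomes
$$\big(2c_2\partial_p+\ad(c_1(p)\otimes1)\big)\big(2c_2\partial_q+\ad(1\otimes c_1(q))\big)R(p,q)=0.$$
This is impossible, since the left side has a pole of order three at $q=p$. Thus $X=c_1\partial+c_0$. The remark applied to $c_1$ gives $\dot\tau=0$ and $c_1\in\End\cH$. Applied to $c_0$, it gives $c_1=0$ and $c_0\in\End\cH$. $\square$

\medskip
The next lemma is the reason for the assumption $d\ge13r^8$.

\medskip
{\bf Lemma 2.} Let $D_*$ be an effective divisor of degree at most $4r^4$, and let $\mu$ be a linear map of rank at most $2r^6$ on $V(-D_*)$. Then $\mu$ vanishes on $V(-D)$ for some $D\ge D_*$ with $\deg D<d-5$.

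{\bf Proof.} Take $D_0$ with $d-6\le\deg D_0<d-5$, so that $\dim V(-D_0)\le6r^2$. The condition $\mu(fV(-D_0))=0$ amounts to at most $12r^8$ linear equations on $f\in H^0(\cO(D_0-D_*))$. This space has dimension at least $d-6-4r^4>12r^8$. Take a nonzero solution and put $D=D_0+{\rm div}f$. $\square$

\medskip
If $\mu\ne0$, we can delete points of $D-D_*$ one at a time until the vanishing stops. We arrive at a new divisor $D\ge D_*$ and a point $p_0$ such that $\deg(D+p_0)<d-5$ and
\begin{equation}\label{step}
\mu L=c\,L_D(p_0)\quad\mbox{for }L\in V(-D),\qquad c\ne0.
\end{equation}
Here $L_D(p_0)$ is the coefficient of $(u-p_0)^e$ in $L$, where $e$ is the multiplicity of $p_0$ in $D$.

\subsection{The case of rank one}

{\bf Lemma 3.} Let $p_0,p_1,\dots,p_N$ be distinct points, $N\ge r^2+4$. Let $\theta\in\cH_{p_0}^*$ and $m_i\in\cH_{p_i}$, $i\ge1$, be nonzero. Suppose that for each operator $K=K_{p_j}(m_j,\eta)$ with $\eta(m_j)=0$ there is a number $\lambda$ such that
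$$\theta\circ K(p_0)=\lambda\theta,\qquad K(p_i)m_i=\lambda m_i\quad(i\ne0,j).$$
Then there is an isomorphism $B\cong A\otimes M$, with $M$ a line bundle, under which all $m_i$ are scalar and $\theta$ is proportional to the trace.

{\bf Proof.} {\bf Case 1.} Some $m_j$, say $m_1$, is invertible. For $j=1$ we have $K=\beta\cdot{}-{}\cdot\alpha$ with $\alpha=\hat z$ and $\beta=\widehat{m_1zm_1^{-1}}$, where $z$ is any traceless matrix. The operators $K-\lambda$ form a map $\cH\to\cH(p_1)^{\oplus l}$. If it were generically injective, then by semistability it would degenerate at no more than $r^2$ points. So its kernel contains a line subbundle $M$.

A local generator $m$ of $M$ satisfies $(\beta-\lambda)m=m\alpha$. Hence $\ker m(u)$ is stable under all $\alpha(u)$, or under all $z$ if $u=p_1$. By (A3), $m$ is invertible everywhere, so $B\cong A\otimes M$. Taking traces gives $\lambda=0$ and $\beta=\alpha$. The assertions about $m_i$ and $\theta$ now follow from (A3).

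{\bf Case 2.} All $m_j$ are singular. We show that this cannot happen. Let $\psi\in\End B_{p_j}$ satisfy $\im\psi\subset\im m_j\subset\ker\psi$. Then $\psi=m_j\eta$ with $\eta m_j=0$, and $K$ is left multiplication by $\hat\psi$. Thus $b=\hat\psi-\lambda$ satisfies $\theta b(p_0)=0$ and $b(p_i)m_i=0$.

Let $m_1$ have the smallest rank, and let $B_1\subset B$ be the common kernel of the operators $b$ with $j=1$. Their residues show that $(B_1)_{p_1}\subset\im m_1$. Denote the slope of $B$ by $\mu_B$. Since $B/B_1$ embeds in $B(p_1)^{\oplus l}$, its subbundles have slope at most $\mu_B+1$, and the embedding degenerates at no more than $r$ points. It follows also that the quotients of $B_1$ have slope at least $\mu_B-r$. Hence there are at least $r+3$ points $p_i$ at which $\im m_i=(B_1)_{p_i}$. Let $D$ be their sum.

For $p_j\in D$ each operator $b$ vanishes on $B_1$ at $r+2$ or more points. By the bound on slopes it vanishes on $B_1$ identically. The same bounds give $H^1((B/B_1)^*\otimes B_1(D-p_0))=0$. Therefore any projector of $B_{p_0}$ with kernel $(B_1)_{p_0}$ extends to a meromorphic projector $e$ with kernel $B_1$ and at most simple poles on $D$. Its residues are of the form $\psi$ above, so $e=\sum b_j+{\rm const}$. Restriction to $B_1$ shows that the constant is zero. Thus $\theta e(p_0)=0$. The images of these projectors span $B_{p_0}$, so $\theta=0$, a contradiction. $\square$

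\medskip
{\bf Proposition 3.} Let $\nu$ have rank one. Then $d$ is an integer and $\dot\tau=0$. For a suitable choice of $M$, the operator $X$ preserves all $V_\alpha$ and is scalar on each $V_\alpha$ with $\alpha\ne0$.

{\bf Proof.} Write $\nu_p=m_p\ell_p$, where $m_p$ generates a line subbundle of $\cH$. Let $p,q$ be generic, $\eta(m_q)=0$ and $K=K_q(m_q,\eta)$. Contracting (\ref{two}) with $\eta$ we obtain
$$\ell_q(L)\big(\ell_p(KL)m_p-\ell_p(L)K(p)m_p\big)=0,\qquad L\in V(-2p-2q).$$
By (A1), $\ell_p$ and $\ell_q$ are nonzero on this space. So $K(p)m_p=\lambda m_p$ and $\ell_p(KL)=\lambda\ell_p(L)$. As a function of $p$, $\lambda$ is elliptic with at most one simple pole, hence constant.

Fix $p$ and apply (\ref{step}) to $\ell_p$, writing $\theta$ for $c$. Taking $L\in V(-D-2q)$ we find $\theta\circ K(p_0)=\lambda\theta$. Lemma 3, applied to generic points, shows that $B\cong A\otimes M$ and that $m_p$ generates $M$. Hence $K=\ad\hat\eta$ and $\lambda=0$.

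For $\beta\ne0$ take $\eta=\sigma_\alpha$ not commuting with $\sigma_\beta$. Then $K$ maps $V_{\beta-\alpha}(-2p-2q)$ onto $V_\beta(-2p-q-q')$, where $q'$ is the translate of $q$ by $\alpha$. These spaces span $V_\beta(-2p)$, so $\nu_p$ vanishes on $V'(-2p)$.

Thus all blocks of $X$, except the block from $V_0$ to scalar matrices, are differential operators of order at most one. The last step of the proof of Lemma 1 applies to their sum, with $\dot\tau$ replaced by $\dot\tau$ times the projection to traceless matrices. It gives $\dot\tau=0$ and shows that this sum lies in $\End\cH$. The summands of $\cH$ are pairwise non-isomorphic line bundles of degree $d$, so $\End\cH$ acts by a scalar on each $V_\alpha$. $\square$

\subsection{The case of higher rank}

{\bf Proposition 4.} Let $\nu$ have rank at least two. Then there are a morphism $\varphi:E\to E$, $\varphi\ne{\rm id}$, and a meromorphic family $c_p:\cH_{\varphi p}\to\cH_p$ such that $\nu_pL=c_pL(\varphi p)$.

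{\bf Proof.} The curve, the bundles and the maps $X_p$ (modulo their ambiguity) are defined over a countable subfield of $\C$. Choose $2r^4$ points $p_i$ which are generic and independent over it. By Lemma 2, all $X_{p_i}$ vanish on some $V(-D)$ with $D\ge2\sum p_i$. Delete from $D$, one at a time, the points different from the $p_i$.

Suppose that the vanishing persists to the end. Then $X_{p_1}$ vanishes on $V(-\sum j_ip_i)$ for generic, hence for all, tuples of distinct points. By (A1), differentiation in $p_i$ lowers $j_i$ by one for $i>1$. So $X_p$ vanishes on $V(-j_1p)$, and Lemma 1 gives $\nu=0$, a contradiction.

We therefore reach $D\ge2\sum p_i$ and $p_0\notin\{p_i\}$ such that $X_{p_i}L=c_iL_D(p_0)$ on $V(-D)$, and not all $c_i$ are zero. Let $p=p_i$ and $q=p_j$ be distinct. Put
$${\bf K}_i(a,\xi)=K_{p_0}(a,\xi\circ c_i)-K_{p_i}(c_ia,\xi),\qquad \Delta_q(K)L=X_q(KL)-K(q)X_qL.$$
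We claim that
\begin{equation}\label{key}
\eta\big(\Delta_q({\bf K}_i(a,\xi))L\big)=\xi\big(\Delta_p({\bf K}_j(a,\eta))L\big)
\quad\mbox{if } L\in V(-p-q),\ L(p_0)\in\C a.
\end{equation}
Indeed, let $g\in H^0(\cO(D))$, $L_1\in V(-D-p-q)$ and $a=(L_1)_D(p_0)$. Since $R$ commutes with multiplication by functions, equation (\ref{two}) for $gL_1$ reads $\Phi(X_pg,X_qg)(L_1)=0$. It is quadratic in $g$. Polarization between $1$ and $g$ gives
$$\Phi(X_p,X_qg)(L_1)+\Phi(X_pg,X_q)(L_1)=0.$$
This is (\ref{key}) for $L=gL_1$. For fixed $a$ these products span the required space by (A2).

{\bf Case 1.} At least $r^4+3$ of the $c_j$ vanish. Fix $i$ with $c_i\ne0$, and let $p=p_i$. The data $(p,p_0,c_i)$ have transcendence degree at most $r^4+2$. So some $q=p_j$ with $c_j=0$ is generic over them. Hence the relation
$$\Delta_q({\bf K}_i(L(p_0),\xi))L=0,\qquad L\in V(-p-q),$$
holds for all $q\ne p,p_0$. Let $q\to p$, with $L$ holomorphic in $q$. The term $X_q({\bf K}_iL)$ stays bounded, so the other term has zero residue:
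$$S(c_iL(p_0)\otimes\nu_pL)=0,\qquad L\in V(-2p).$$
Two linear maps with linearly dependent values at every vector are proportional, provided one of them has rank at least two. Thus $\nu_p$ vanishes on $V(-2p-p_0)$. By (A1), $\nu_p$ determines $p_0$. Since $p$ is generic, the proposition follows.

{\bf Case 2.} Otherwise at least $r^2+4$ of the $c_i$ are nonzero. We keep only these points and derive a contradiction. Consider (\ref{two}) on $V(-D-p-q)$, and let $a,a'$ be the first two Taylor coefficients of $L$ at $p_0$ as a section of $\cH(-D)$. The only term containing $a'$ is $(c_i\otimes c_j)S(a\otimes a')$. So $c_i\otimes c_j$ vanishes on $\Lambda^2H$, which means that $c_i=m_i\theta$ with a common covector $\theta$. Now contract (\ref{two}) with $\eta$ such that $\eta(m_j)=0$. For $K=K_q(m_j,\eta)$ we get
$$\theta(K(p_0)a)\,m_i=\theta(a)K(p_i)m_i.$$
By Lemma 3, $B\cong A\otimes M$ and $c_ia=v_i\tr(a)\cdot1$ with $v_i\ne0$. Hence
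$${\bf K}_i(a,\xi)=v_i\big(\tr\xi\cdot\ad\hat a-\tr a\cdot\ad\hat\xi\big).$$
Let $Y_q$ be the traceless part of $X_q$. It suffices to show that $Y_q=0$ on $V(-2q)$, for then $\nu$ has rank at most one.

Take $\tr a=\tr\eta=0$ and $\tr\xi\ne0$ in (\ref{key}). Using two different points $p$ and (A1) we obtain
\begin{equation}\label{inter}
Y_q[\hat a,L]=[\hat a(q),Y_qL]\quad\mbox{if }\tr a=0,\ L\in V(-q),\ L(p_0)\in\C a.
\end{equation}
Suppose that $Y_q\ne0$ on $V(-2q-p_0)$. By (\ref{step}), $Y_qL=cL_{D_1}(o)$ on some $V(-D_1)$, where $D_1\ge2q+p_0$, $o\in E$ and $c\ne0$. Scalar $L$ in (\ref{inter}) give $c(1)=0$ by (A3). There are three possibilities for $o$.
\begin{itemize}
\item If $o=p_0$, then $L\in V(-D_1-p_0)$ give $c[a,x]=0$ for all $a,x$. So $c=0$, which is excluded.
\item If $o\ne p_0,q$, the same $L$ give $c\ad\hat a(o)=\ad\hat a(q)\,c$. By (A3) and Schur's lemma, $c$ is invertible on $sl_r$.
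\item If $o=q$, then in the same way $c$ is a nonzero scalar on $sl_r$. On $V(-D_1+q)$ we have $Y_qL=c'x+cx'$, where $x,x'$ are the first two Taylor coefficients at $q$. Taking $L\in V(-D_1+q-p_0)$ we find $c\ad\hat a'(q)=[\ad\hat a(q),c']$ on $sl_r$.
\end{itemize}
In the second case, the traces of products of operators $\ad\hat a$ take equal values at $o$ and $q$. In the third case they have zero derivative at $q$. Their span contains the functions $\tr(\hat a_1\hat a_2)$ and $\tr([\hat a_1,\hat a_2]\hat a_3)$. Among these are elliptic functions with a single pole at $p_0$, of order exactly two and exactly three. Two such functions embed $E\setminus p_0$ in $\C^2$, so both cases are impossible.

Thus on $V(-2q)$ the value $Y_qL$ depends only on $L(p_0)$. If $L(p_0)=a$, then $[\hat a,L](p_0)$ equals $[a,L'(p_0)]$ plus terms depending only on $a$. So (\ref{inter}) shows that $Y_qL=\tr L(p_0)\cdot y_q$ for some $y_q\in sl_r$. The same holds at $p$.

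Finally, take $L\in V(-2p-2q)$, $a=L(p_0)$ with $\tr a\ne0$, and non-commuting $\xi=\sigma_\alpha$, $\eta=\sigma_\beta$ in (\ref{key}). For the components of $y_p,y_q$ along $\sigma_\gamma$, where $\gamma=-\alpha-\beta$, we obtain
$$v_iw_\alpha(q-p)\,y_q^\gamma+v_jw_\beta(p-q)\,y_p^\gamma=0.$$
The same equation holds with $\alpha$ and $\beta$ exchanged. By (A3) the determinant of this system is $v_iv_j(\wp(\alpha)-\wp(\beta))$, which is nonzero because $\alpha\ne\pm\beta$. Every $\gamma\ne0$ occurs in this way, so $y_q=0$. $\square$

\medskip
{\bf Proposition 5.} In Proposition 4, $\varphi(u)=\kappa u+b$ is an involution, $\kappa=\pm1$. The operator $c_p$ is generically invertible, the product $c_pc_{\varphi p}$ is scalar, and
\begin{equation}\label{cS}
S(c_p\otimes c_p)=-\kappa(c_p\otimes c_p)S.
\end{equation}

{\bf Proof.} If $\varphi$ were constant, then $c_p$ would have rank one, as at the beginning of Case 2 above. So $\varphi(u)=\kappa u+b$ with $\kappa\ne0$. On $V(-2p-2q)$ equation (\ref{two}) takes the form
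\begin{multline}\label{D}
(c_p\otimes c_q)R(\varphi p,\varphi q)-(c_p\otimes1)R(\varphi p,q)(1\otimes c_q)\\
-(1\otimes c_q)R(p,\varphi q)(c_p\otimes1)+R(p,q)(c_p\otimes c_q)=0.
\end{multline}
The residue at $q=p$ gives $S(c_p\otimes c_p)=-\kappa^{-1}(c_p\otimes c_p)S$. Since $\Lambda^2c_p\ne0$ and $S^2=4$ on $\Lambda^2H$, we get $\kappa^2=1$ and (\ref{cS}).

Let $U=\im c_p$. By (\ref{cS}), for $m,m'\in U$ the matrix $m\xi m'-m'\xi m$ lies in $U$ for every $\xi$, and it vanishes for $\xi\in U^\perp$. Suppose that $0\ne\eta\in U^\perp$. Then $m\circ m'=m\eta m'$ is symmetric on $U$. Apply this symmetry to $m$ and $m'\xi m''-m''\xi m'$. As $\xi$ is arbitrary, we obtain
$$(m\circ m')\cdot m''=(m\circ m'')\cdot m'\quad\mbox{in }{\rm Sym}^2H.$$
Since $\dim U\ge2$, this gives $m\circ m'=\ell(m)m'$, and then $\ell=0$ by symmetry. So $U\eta U=0$. Hence either the images of the elements of $U$ span a proper subspace of $B_p$, or these elements have a common kernel.

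The two cases are exchanged by transposition, so consider the first. The spans of the images form a proper subbundle $B_1\subset B$. For generic $q$, contract (\ref{D}) with covectors $\eta\in\Hom(B_q,A_q)$ vanishing on $B_1$. We find $c_p(\hat\psi(\varphi p)x)=\hat\psi(p)\,c_px$ for all $\psi\in\Hom(B/B_1,B_1)_q$. As in Lemma 3, any projector of $B_{\varphi p}$ with kernel $B_1$ extends to a projector $e=\sum\hat\psi_j+{\rm const}$ with kernel $B_1$, having poles at sufficiently many generic points. Then $c_p(e(\varphi p)x)=e(p)c_px=0$. So $c_p=0$, a contradiction. Thus $c_p$ is invertible.

The second term of (\ref{D}) now has a pole at $q=\varphi p$, and only the third term can cancel it. So $\varphi^2={\rm id}$, and for $q=\varphi p$ we have
$$(c_p\otimes1)S(1\otimes c_q)=-\kappa(1\otimes c_q)S(c_p\otimes1).$$
Applying this to $c_qx\otimes x$ gives $S(c_pc_qx\otimes x)=0$ for all $x$. Hence $c_pc_q$ is scalar. $\square$

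\section{The number of compatible brackets}\label{dimension}

We now prove the Theorem. The map $s\mapsto\nu(s)$ is linear. Let $W_0\subset W$ be its kernel, and let $\rho$ be the rank of $\nu(s)$ for generic $s$. Choose the base point $\pi$ so that $\dim W_0$ and $\rho$ are the same for all nearby base points.

\medskip
{\bf Proposition 6.} If $\rho=1$, then $d$ is an integer and $W=W(\cN)$ for a space $\cN$ as in Proposition 1 or 1$'$.

{\bf Proof.} Apply Proposition 3 at all base points near $\pi$. It shows that $\tau$ is constant. There are finitely many choices of $M$, so $M$ can be taken constant as well. Integrating, we see that the elements of $W$ near $\pi$ have the form $w=\lambda\,g\cdot\pi$, where $g$ acts by $G(w)$ on $V_0$ and by scalars $t_\alpha(w)$ on the other $V_\alpha$. Since $\nu\ne0$, the operators $G(w)$ are not all proportional.

By (i), for non-commuting $\sigma_\gamma,\sigma_\delta$ the operator $\lambda t_\gamma t_\delta t_{\gamma+\delta}^{-1}G^{-1}$ depends linearly on $w$. These linear maps $W\to\End V_0$ have rank at least two, have proportional values, and agree at $\pi$. So they coincide. Multiplying $g$ by a scalar does not change $g\cdot\pi$, so we may assume $t_{\gamma+\delta}=t_\gamma t_\delta$ for all such pairs. Then $t_\gamma=t_{\gamma+r\delta}=t_\gamma t_\delta^r$, and $t_\delta=1$ by continuity.

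Hence $w=\pi[G_+,\lambda,G_-]$ with $G_+G_-=\lambda^2$. By (i) and (ii), $G_\pm$ are linear in $w$, so $\lambda^2$ is a quadratic form on $W$. For $s$ orthogonal to $\pi$ we have
$$(1+tG_+(s))(1+tG_-(s))=1+t^2\lambda^2(s).$$
Thus $N=G_-(s)=-G_+(s)$ satisfies $N^2=-\lambda^2(s)$. For $r=2$ this is the assertion. For $r\ge3$, $\lambda$ itself is linear by (iii), so $\lambda(s)=0$ and $N^2=0$. $\square$

\medskip
{\bf Proposition 7.} If $\rho\ge2$, then $\dim W\le10$. If moreover $r$ is odd, then $\dim W\le9$.

{\bf Proof.} By (A1), a sum of nonzero maps depending on the values of $L$ at two different points is not of the form given in Proposition 4. So $\nu_p(s)L=c_p(s)L(\varphi p)$ with one $\varphi$ for all $s\in W$. By continuity, for all $s$ relation (\ref{cS}) holds and $Q_s(p)=c_p(s)c_{\varphi p}(s)$ is scalar.

First we show that $W_0=\C\pi$. Any vector of $W_0$ is the velocity of a curve $w(t)$ through $\pi$ which is everywhere tangent to the kernel of $\nu$. By Lemma 1, $w(t)=\lambda\,g\cdot\pi$ with $g=g(t)\in\Aut\cH$. For generic $s$ and $L\in V(-2p)$, formula (\ref{one}) reads
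$$s(L)(p,q)=\big(R(p,q)(c_p\otimes1)-(c_p\otimes1)R(\varphi p,q)\big)(L(\varphi p)\otimes L(q)).$$
The base point $w(t)$ gives a formula of the same shape for the same $s$. In it $R$ is replaced by $\lambda(g\otimes g)R(g\otimes g)^{-1}$, with residue $\tilde S$, and $c_p$ by an invertible $\tilde c_p$. Comparing the two formulas, we see that the involutions agree and that $S(c_p\otimes1)=\tilde S(\tilde c_p\otimes1)$. Both $S$ and $\tilde S$ vanish on $x\otimes y$ exactly when $x,y$ are dependent. So $\tilde c_p$ is proportional to $c_p$, and $\tilde S$ to $S$. By (A4), $g(t)$ is scalar, as required.

Next, $Q_s\ne0$ for $s\notin W_0$. If $c(s)$ has rank at least two, this is Proposition 5. Suppose that it has rank one. Take $s'$ with invertible $c(s')$ and polarize (\ref{cS}). Then $Z=c(s')^{-1}c(s)$ has rank one and $Z\otimes1+1\otimes Z$ commutes with $S$. This contradicts (A4).

Since $\nu$ is holomorphic, $c_p$ has poles only at the fixed points of $\varphi$, of order at most two. If $\kappa=1$, then $Q_s$ is constant. If $\kappa=-1$, then $Q_s$ is a function on $E/\varphi=\mathbb P^1$ with at most double poles at the four branch points. Such functions form a space of dimension nine. Thus $s\mapsto Q_s$ is a quadratic map $W/\C\pi\to\C^9$ which vanishes only at zero. Hence $\dim W\le10$.

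Suppose that $\dim W=10$. Then $\kappa=-1$ and the quadratic map is surjective. For generic $s$ the function $Q_s$ has simple zeros $q_j,\varphi q_j$, $j=1,\dots,8$, and the $q_j$ vary independently. Since $\det c_p\det c_{\varphi p}=Q_s(p)^{r^2}$, the orders of $\det c$ at $q_j$ and $\varphi q_j$ are $a_j$ and $r^2-a_j$ for some integers $a_j$. But $\det c$ is a meromorphic section of a fixed line bundle. By Abel's theorem $\sum(2a_j-r^2)q_j$ is locally constant in $s$. So $r^2=2a_j$ is even. $\square$

\medskip
{\bf Proposition 8.} If $\rho=0$, then $\dim W\le2$.

{\bf Proof.} By Lemma 1, near $\pi$ we have $w=\lambda\,g\cdot\pi$ with $g\in\Aut\cH/\C^*$. The residue $\lambda(g\otimes g)S(g\otimes g)^{-1}$ is linear in $w$. The trace of its square shows that $\lambda^2$ is a quadratic form. If $\dim W\ge3$, there is $s\ne0$ such that $\lambda=1$ along $\pi+ts$. Then
$$S_t=(g(t)\otimes g(t))S(g(t)\otimes g(t))^{-1}$$
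is a polynomial of degree at most one. The stabilizer of $S$ in $\Aut\cH/\C^*$ is finite by (A4), so $g(t)$ is an algebraic function.

We claim that on any branch the order of the pole of $g\otimes g^{-1}$ is at most that of $S_t$. Suppose not, and let $g_+,g_-\in\End\cH$ be the leading coefficients of $g$ and $g^{-1}$. Then $g_+g_-=0$. For any $m_i,\xi_i$ the operator
$$\sum(\xi_ig\otimes1)S(g^{-1}m_i\otimes\cdot)$$
is conjugate to $\sum(\xi_i\otimes1)S_t(m_i\otimes\cdot)$. Comparing the growth of the eigenvalues, we see that the operators
$$x\mapsto m\theta x-x\theta m,\qquad m\in\im g_-,\quad\theta\in H^*\circ g_+,$$
span a space of nilpotent operators. This space is stable under conjugation by $J_1,J_2$. By (A3) it is spanned by semisimple operators, so it is zero. Thus all $m\theta$ and $\theta m$ are scalar, and they vanish because $g_+g_-=0$. On the other hand, $\im g_-$ is stable under $J_1,J_2$, so the images of its elements span $\C^r$ by (A3). Hence all $\theta$ vanish, which is absurd.

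By the claim, $g(t)$ stays in the group for finite $t$. The orbit map is unramified, so $g(t)$ is single-valued on $\C$. Again by the claim, conjugation by $g(t)$ on $\End H$ has degree at most one in $t$. It therefore equals $1+t\ad Z$. As it is multiplicative, $[Z,x][Z,y]=0$ for all $x,y\in\End H$, so $Z$ is scalar. Then $s=0$, a contradiction. $\square$

\medskip
Propositions 6, 7 and 8 give the alternative stated in the Theorem. Propositions 1 and 1$'$ give the largest dimension when $d$ is an integer.

\section{Conclusion}

We have shown that for $d\ge13r^8$ a space of type $(n,k)$ either has dimension at most ten, or is obtained from a single bracket by linear transformations of the scalar part of $L$. The following questions are not settled here.
\begin{itemize}
\item Is every space of dimension larger than ten of the form $W(\cN)$, with no assumption on $d$? We expect so. For $k=1$ this holds by \cite{MP1}. Our proof depends on Lemma 2, which needs $d$ to be large compared with $r$.
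\item What is the exact maximum in our range if $n$ does not divide $(k+1)^2$? By \cite{PR} and the Theorem it lies between five and ten. The answer requires a complete solution of equation (\ref{D}).
\end{itemize}

\section*{Appendix: Vector bundles on an elliptic curve}
\addcontentsline{toc}{section}{Appendix: Vector bundles on an elliptic curve}

We refer to \cite{At} for the classification of bundles on $E$. All divisors below are effective.

\medskip
(A1) A semistable bundle of positive slope has $H^1=0$. Hence $V(-D)\to\cH(-D)|_{D'}$ is onto if $\deg(D+D')<d$. Likewise $V(-D-D_1)+V(-D-D_2)=V(-D)$ for disjoint $D_1,D_2$ with $\deg(D+D_1+D_2)<d$. The same holds for direct summands of $\cH$.

\medskip
(A2) If $\deg D\ge2$ and $\deg(D+D')<d-2$, then $H^0(\cO(D))\cdot V(-D-D')=V(-D')$. Indeed, let $\deg D_1=\deg D-2$. The base point free pencil trick for $\cO(D-D_1)$ shows that the product contains $V(-D'-D_1)$. These spaces span $V(-D')$ by (A1).

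\medskip
(A3) A stable bundle of rank $r$ and degree $a$ can be given by the multipliers $I_1$ and $e^{-2\pi iau/r}I_2$. Here $I_1,I_2$ are unitary matrices which commute up to a primitive $r$-th root of unity, and so act irreducibly. In (\ref{per}) we have $J_lx=I_l^Bx(I_l^A)^{-1}$.

Conjugations by $I_1,I_2$ have a common eigenbasis $\sigma_\alpha$, with distinct characters, consisting of invertible semisimple matrices. It is indexed by the $r$-torsion points of $E$, and $\sigma_0=1$. The product $\sigma_\alpha\sigma_\beta$ is proportional to $\sigma_{\alpha+\beta}$. For $\alpha\ne0$ we have $\hat\sigma_\alpha=w_\alpha(u-p)\sigma_\alpha$, where $w_\alpha$ has one simple pole at $0$, with residue 1, and one zero at $\alpha$. Hence
$$w_\alpha(u)w_\alpha(-u)=\wp(\alpha)-\wp(u).$$
At any point $u\ne p$ at most one $\hat\sigma_\alpha$ vanishes, so the values $\hat z(u)$ generate $sl_r$.

\medskip
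(A4) If $Z\otimes1+1\otimes Z$ commutes with $S$, then $Zx=\beta x-x\alpha$ for some matrices $\alpha,\beta$. Indeed, a nonzero bivector $x\wedge y$ is an eigenvector of $S$ exactly when $x,y$ have rank one and share their image or their kernel. So $e^{tZ}$ preserves the cone of matrices of rank one, whose connected linear symmetries are left and right multiplications.

Such a $Z$ cannot have rank one. If $Z=m\theta$, then $m$ would share its image or kernel with a generic matrix of rank one. If $Z\in\End\cH$, then $Z$ is scalar by (A3).

\medskip
Finally we explain formula (\ref{pi}). Let $\cal V$ be stable of rank $k$ and degree $n$. The Feigin--Odesskii bracket on $\mathbb P\Hom({\cal V}[-1],\cO)$ sends a covector $\psi$ at a point $L$ to the Massey product $\langle L,\psi,L\rangle$. Up to isomorphism and a factor it depends only on $n,k,\tau$ \cite[Section 2.1]{HP1}. We denote by $q_{n,k}(\tau)$ its unique quadratic lift to $\C^n$ with zero divergence.

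The construction is invariant under autoequivalences of the derived category (see also \cite{HP2}). The class $[\cO]+[{\cal V}]$ is $rd$ times a primitive class, and an autoequivalence takes the latter to the class of a point. Up to an even shift, it takes ${\cal V}[-1]$ and $\cO$ to stable bundles $A$ and $B$ of rank $r$ with $\deg B-\deg A=rd$.

Represent $\psi$ by polar parts $\xi_i/(u-p_i)$. The Massey product is $\beta L-L\alpha$, where $\beta$ and $\alpha$ have polar parts $L\psi$ and $\psi L$. Their scalar parts can be taken equal, and then they cancel. This leaves $\sum K_{p_i}(L(p_i),\xi_i)L$, which is (\ref{pi}). For integer $d$ this computation is in \cite{HP2}.

The divergence of (\ref{pi}) is a traceless operator on $V$. It commutes with those translations and twists by line bundles which preserve $A$ and $B$. These correspond to the theta group of $\cal V$ and act irreducibly on $V$. So the divergence is zero.

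\end{document}
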